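\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\mg}{\mathrm{mag}}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
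\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\title[Dualities for B-branes with adjoint matter]{Kutasov--Schwimmer and Brodie dualities for categories of B-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kutasov--Schwimmer duality relates a $U(d)$ gauge theory with $n_F$ flavours, an adjoint field $X$ and potential $\Tr X^{k+1}$ to a theory of rank $kn_F-d$. In dimension two, it predicts an equivalence between categories of matrix factorizations on two framed quiver moduli spaces.

We prove this equivalence for all ranks and all numbers of flavours. More generally, we prove a duality for any number of adjoint fields and any potential with finite dimensional Jacobi algebra. This includes the two dimensional form of Brodie's duality of type $D_{k+2}$ for odd $k$.

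For one adjoint field, we then allow an arbitrary coupling of the mesons to other fields and give a closed formula for the dual potential. The main tool is a nonlinear form of Kn\"orrer periodicity, applied to a moduli space of short exact sequences.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{B-branes of gauge theories with adjoint fields}
Let $F\neq 0$ and $G$ be complex vector spaces of dimensions $n_F$ and $n_G$, and let
\[
W\in \C\langle x_1,\ldots,x_m\rangle
\]
be a noncommutative polynomial without constant or linear terms. For a vector space $V$ of dimension $d$, set
\begin{equation}\label{def:E}
\E(d):=\big(\End(V)^{\oplus m}\oplus\Hom(F,V)\oplus\Hom(V,G)\big)^{\mathrm{ss}}/GL(V).
\end{equation}
Here a point $(X,q,\tq)$ is semistable if $q(F)$ generates $V$ under $X_1,\ldots,X_m$. The quotient is a smooth variety, and it carries the function
\[
f_\el:=\Tr W(X).
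\]
This is the \textit{electric model}. It is a phase of the two dimensional $U(d)$ gauge theory with $m$ adjoint, $n_F$ fundamental and $n_G$ antifundamental fields. Its category of B-branes is the category of matrix factorizations $\MF(\E(d),f_\el)$.

The \textit{magnetic model} depends on a finite set $\PP$ of words in the $x_i$. For a vector space $V'$ of dimension $d'$, set
\begin{multline}\label{def:M}
\M(d'):=\big(\End(V')^{\oplus m}\oplus\Hom(V',F)\oplus\Hom(G,V')\big)^{\mathrm{ss}}/GL(V')\\
\times\Hom(F,G)^{\PP}.
\end{multline}
Now $(X',c,\tc)$ is semistable if $\ker c$ contains no non-zero subspace invariant under all the $X'_i$. The coordinates $M_p\in\Hom(F,G)$ are called \textit{mesons}, and the potential is
\begin{equation}\label{def:fmag}
f_\mg:=-\Tr W(X')+\sum_{p\in\PP}\Tr\big(M_p\,c\,p(X')\,\tc\big).
\end{equation}

Kutasov and Schwimmer \cite{KS} proposed a duality of four dimensional gauge theories with these fields and potentials, for $W=x^{k+1}$ and $d'=kn_F-d$. Its two dimensional form was proposed by Gomis--Le Floch \cite{GL} and studied further by Cho--Kim--Park \cite{CKP}. Brodie \cite{Br} proposed a four dimensional duality for $W=x^{k+1}+xy^2$ and $d'=3kn_F-d$.

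A duality of two dimensional theories is expected to induce an equivalence of their categories of B-branes, see \cite[Section~6.6]{Ho} and \cite{RS}. To our knowledge, this prediction has been open for the dualities above. The purpose of this paper is to prove it.

\subsection{The duality theorem}
Let $A$ be the Jacobi algebra of $W$, completed at the ideal $(x_1,\ldots,x_m)$. Suppose that $\alpha:=\dim A$ is finite. Choose $\PP$ to be a set of words which is closed under taking subwords and maps to a basis of $A$.

We use two conventions. First, the locus in $\Crit f_\el$ where $X$ is nilpotent is open and closed. So is the locus in $\Crit f_\mg$ where $X'$ is nilpotent and $\tc=0$. We write $\E^\circ(d)$ and $\M^\circ(d')$ for the complements of the remaining components of the critical loci. Second, for an integer $e$ we set
\begin{equation}\label{def:parity}
\MF^{(e)}(U,f):=
\begin{cases}
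\MF(U,f) & \text{if $e$ is even,}\\
\MF\big(U\times\End(F),\,f+\Tr\Xi^2\big) & \text{if $e$ is odd,}
\end{cases}
\end{equation}
where $\Xi$ is the coordinate on $\End(F)$. The massive field $\Xi$ is needed because matrix factorizations detect the parity of the number of massive fields.

\begin{thm}\emph{(Theorem~\ref{thm:duality})}\label{thm:intro1}
Suppose that $\alpha=\dim A$ is finite. For $0\leq d\leq\alpha n_F$, there is an equivalence
\[
\MF\big(\E^\circ(d),f_\el\big)\simeq\MF^{(m\alpha)}\big(\M^\circ(\alpha n_F-d),f_\mg\big).
\]
For $d>\alpha n_F$, the left hand side is zero. The same holds for $GL(F)\times GL(G)$-equivariant factorizations, and for graded factorizations if $W$ is quasi-homogeneous.
\end{thm}

In the two classical cases, no component has to be removed.

\begin{cor}\emph{(Corollary~\ref{cor:AD})}\label{cor:intro}
\emph{(a)} Let $W=x^{k+1}$ and $\PP=\{x^i\mid 0\leq i<k\}$. Then
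\[
\MF\big(\E(d),f_\el\big)\simeq\MF^{(k)}\big(\M(kn_F-d),f_\mg\big).
\]
\emph{(b)} Let $W=x^{k+1}+xy^2$ with $k$ odd, and $\PP=\{x^iy^j\mid 0\leq i<k,\ 0\leq j<3\}$. Then
\[
\MF\big(\E(d),f_\el\big)\simeq\MF\big(\M(3kn_F-d),f_\mg\big).
\]
\end{cor}

The finiteness of $A$ cannot be dropped. If $W$ is quasi-homogeneous and $A$ is infinite dimensional, the electric category is non-zero for every $d$. This happens for Brodie's potential with $k$ even, see Proposition~\ref{prop:sharp}.

\subsection{Mutation at a vertex with a loop}
To apply the duality at one vertex of a larger quiver, one has to couple the mesons to other fields. Let $m=1$, and let $w(x)$ be a polynomial such that $w(0)=0$ and $w'$ is monic of degree $k\geq1$. Let $S$ be a smooth variety, and let $h$ be any regular function on $S\times\Hom(F,G)^{k}$. On $S\times\E(d)$, consider
\begin{equation}\label{def:fh}
f_h:=\Tr w(X)+h\big(s,\tq q,\tq Xq,\ldots,\tq X^{k-1}q\big).
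\end{equation}
Take $\PP=\{x^i\mid 0\leq i<k\}$, and write $\mu_j:=M_{x^{k-1-j}}$ and $\mu(t):=\sum_{j<k}\mu_jt^{-j-1}$. On $S\times\M(d')$, consider
\begin{equation}\label{def:gh}
g_h:=h(s,\mu_0,\ldots,\mu_{k-1})+\kappa+\Res\, w'(t)\Tr\log\left(1-\frac{X'-\tc\,\mu(t)\,c}{t}\right).
\end{equation}
Here $\Res$ takes the coefficient of $t^{-1}$ of a Laurent series in $t^{-1}$. The constant is $\kappa:=n_F\sum_{w'(\lambda)=0}w(\lambda)$, with roots counted with multiplicity.

\begin{thm}\emph{(Theorem~\ref{thm:mutation})}\label{thm:intro2}
For $0\leq d\leq kn_F$, there is an equivalence
\[
\MF\big(S\times\E(d),f_h\big)\simeq\MF^{(k)}\big(S\times\M(kn_F-d),g_h\big),
\]
which is linear over $S\times\Hom(F,G)^k$ and also holds equivariantly.
\end{thm}

For $w'=x^k$, the terms of degree at most one in $\mu$ of the residue in \eqref{def:gh} give $f_\mg$. Terms of higher degree appear when $k\geq3$. Theorem~\ref{thm:intro2} gives a rule for mutating a quiver with potential at a vertex with a loop, see Subsection~\ref{subsec:quiver}.

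\subsection{Nonlinear Kn\"orrer periodicity}
It is easy to match the critical loci in Theorem~\ref{thm:intro1}. For $G=0$, one parametrizes quotients of the module $A\otimes F$, and the other parametrizes its submodules. But a category of matrix factorizations is not determined by the critical locus, and here the two ambient varieties usually have different dimensions. We compare them using the following criterion.

\begin{thm}\emph{(Theorem~\ref{thm:knorrer})}\label{thm:intro3}
Let $U\xleftarrow{a}Z\xrightarrow{b}U'$ be morphisms of smooth varieties with $2\dim Z=\dim U+\dim U'$. Let $f$ and $f'$ be functions on $U$ and $U'$ with $f\circ a=f'\circ b$. Suppose that the scheme $a^{-1}(\Crit f)\cap b^{-1}(\Crit f')$ maps isomorphically onto both $\Crit f$ and $\Crit f'$. Then $b_*a^*$ is an equivalence $\MF(U,f)\simeq\MF(U',f')$.
\end{thm}

The maps need not be proper, and the critical loci need not be reduced. We take $Z$ to be a moduli space of short exact sequences of $\C\langle x_1,\ldots,x_m\rangle$-modules
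\[
0\to V'\to T\to V\to0,
\]
where $T$ runs over the deformations of $A\otimes F$ as a framed module over the free algebra. On the space of these deformations, $\Tr W$ is a Morse function. Hence the middle term contributes only massive fields.

\subsection{Earlier work on Seiberg-like dualities}
The evidence for the two dimensional Kutasov--Schwimmer duality includes the equality of sphere partition functions \cite{GL} and of elliptic genera \cite{CKP}. Brodie's duality was reduced to three dimensions in \cite{HKP}. Berenstein--Douglas \cite{BD} interpreted Seiberg duality, also with adjoint fields, by tilting of quiver representations. This is the idea behind the matching of critical loci above.

Without adjoint fields, the two dimensional duality \cite{HT, BPZ} holds for B-branes by derived Kn\"orrer periodicity \cite{I, Hi}. Negu\c{t} \cite{N} uses derived Kn\"orrer periodicity in his construction of reflection functors for non-simply-laced quiver varieties. That theorem removes fields which enter the potential linearly, and $\Tr X^{k+1}$ has no such field. Rennemo--Segal \cite{RS} treated Hori's duality for symplectic groups by other methods.

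\subsection{Relation with categorical Donaldson--Thomas theory}
Pull-push along a moduli stack of short exact sequences defines the categorical Hall product of P\u{a}durariu \cite{P}. P\u{a}durariu--Toda \cite{PT} used it to decompose categories of matrix factorizations on noncommutative Hilbert schemes. We use the same kind of correspondence, as a kernel between the quotient and the subobject.

Sheaves of vanishing cycles are independent of the presentation of an oriented d-critical locus \cite{BBDJS}. For matrix factorizations, Hennion--Holstein--Robalo \cite{HHR} proved a gluing theorem up to isotopy, given further orientation data. Theorem~\ref{thm:intro3} gives an actual equivalence between two presentations, provided that they are joined by a correspondence $Z$. One may regard $Z$ as a generating family for a Lagrangian graph, in the spirit of Joyce--Safronov \cite{JS}. See \cite{CO} for K-theoretic operations attached to such Lagrangians.

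\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects facts about matrix factorizations. Section~\ref{sec:knorrer} contains the proof of Theorem~\ref{thm:intro3}. We prove Theorem~\ref{thm:intro1} and Corollary~\ref{cor:intro} in Section~\ref{sec:duality}, and Theorem~\ref{thm:intro2} in Section~\ref{sec:mutation}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Varieties are quasi-projective over $\C$ and of pure dimension, but need not be connected. Critical loci, preimages and intersections are scheme-theoretic. All functors are derived.

\subsection{Matrix factorizations}
We refer to \cite{BFK, EP, Hi} for the foundations.

Let $H$ be a reductive group with a character $\chi$. A \textit{Landau--Ginzburg model} $(U,f)$ is a smooth $H$-variety with a regular function which is semi-invariant of weight $\chi$. A factorization is a diagram $E_0\to E_1\to E_0\otimes\chi$ of equivariant quasi-coherent sheaves in which both compositions are multiplication by $f$. We write $\MF^\infty_H(U,f)$ for their absolute derived category. As $U$ is smooth, this is also the coderived category, and it is compactly generated. The subcategory $\MF_H(U,f)$ of compact objects is the idempotent completion of the category of coherent factorizations.

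We omit $H$ when it is trivial. The categories are then $\mathbb{Z}/2$-graded. Graded factorizations correspond to a factor $\C^*$ of $H$ on which $\chi$ is non-trivial.

The categories $\MF^\infty_H$ have pull-backs, push-forwards and tensor products, which satisfy adjunction, the projection formula and Tor-independent base change. Bounded complexes of quasi-coherent sheaves act on them by tensor product. A sheaf annihilated by $f$ is regarded as a factorization with $E_1=0$.

\begin{lemma}\label{lem:support}
If $\Crit f=\emptyset$, then $\MF^\infty(U,f)=0$.
\end{lemma}
\begin{proof}
Using a finite \v{C}ech resolution, we may assume that $U$ is affine. Then every object is isomorphic to a factorization $(E,d_E)$ with projective components. Choose a connection $\nabla$ on $E$ and a vector field $\xi$ with $\xi(f)=1$. Then $[\nabla_\xi,d_E]$ is a contracting homotopy.
\end{proof}

\subsection{Correspondences}

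\begin{defn}\label{def:corr}
A \textit{correspondence} from $(U,f)$ to $(U',f')$ is a smooth $H$-variety $Z$ with equivariant maps $a\colon Z\to U$ and $b\colon Z\to U'$ such that $f\circ a=f'\circ b$. Its \textit{critical scheme} is
\[
L:=a^{-1}(\Crit f)\cap b^{-1}(\Crit f').
\]
We call $Z$ \textit{non-degenerate} if $2\dim Z=\dim U+\dim U'$ and the maps $L\to\Crit f$ and $L\to\Crit f'$ are isomorphisms.
\end{defn}

A correspondence defines the functor $\Phi_Z:=b_*a^*$. Its kernel is $(a,b)_*\OO_Z$, which is a factorization of $f'-f$ on $U\times U'$. In the rest of this section, $H$ is trivial.

\begin{lemma}\label{lem:excision}
\emph{(a)} Let $e\colon\widetilde Z\to Z$ be \'etale, and an isomorphism over $L$. Then the natural map $\Phi_Z\to\Phi_{\widetilde Z}$ is an isomorphism.

\emph{(b)} Let $\pi\colon\widetilde U\to U$ be \'etale, and an isomorphism over $\Crit f$. Then $\pi^*$ and $\pi_*$ are inverse equivalences.
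\end{lemma}
\begin{proof}
(a) The map $e$ is an isomorphism over every thickening of $L$. So the cone of $\OO_Z\to e_*\OO_{\widetilde Z}$ has no local cohomology along $L$, and it is pushed forward from $Z\setminus L$. Its image on $U\times U'$ is pushed forward from the complement of $\Crit(f'-f)$. Hence it is zero by Lemma~\ref{lem:support}, and the two kernels agree.

(b) In the same way, the cone of $E\to\pi_*\pi^*E$ is pushed forward from $U\setminus\Crit f$, so it is zero. The functor $\pi^*\pi_*$ is given by the correspondence $\widetilde U\times_U\widetilde U$. The diagonal is an open subset containing its critical scheme, so $\pi^*\pi_*\cong\mathrm{id}$ by (a).
\end{proof}

\subsection{Kn\"orrer periodicity}\label{subsec:linear}
Let $(N,Q)$ be a non-degenerate quadratic space of even dimension. A \textit{Lagrangian} is an isotropic subspace of half the dimension. By \cite{Kn}, the category $\MF(N,Q)$ is equivalent to that of finite dimensional $\mathbb{Z}/2$-graded vector spaces, and $\OO_\Lambda$ corresponds to a one dimensional space for every Lagrangian $\Lambda$. In particular, $\OO_\Lambda$ is independent of $\Lambda$ up to shift.

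\begin{lemma}\label{lem:linear}
Let $\Lambda$ and $\Lambda'$ be complementary Lagrangians. For every model $(Y,\phi)$, the functors
\[
E\mapsto E\boxtimes\OO_{\Lambda'},\qquad E\mapsto\mathrm{pr}_{Y*}(E|_{Y\times\Lambda})
\]
are inverse equivalences between $\MF^\infty(Y,\phi)$ and $\MF^\infty(Y\times N,\phi+Q)$.
\end{lemma}
\begin{proof}
One composition is the identity because $\Lambda$ and $\Lambda'$ meet transversally in a point. The other has kernel $\OO_{\Delta_Y}\boxtimes\OO_{\Lambda\times\Lambda'}$. Both $\Lambda\times\Lambda'$ and the diagonal are Lagrangians in $(N,-Q)\oplus(N,Q)$, so this composition is the identity up to shift. Hence both functors are equivalences.
\end{proof}

\subsection{Descent}
The next two lemmas are a simple case of descendability in the sense of Mathew \cite{Ma}.

\begin{lemma}\label{lem:descent}
Let $\Phi\colon\mathcal C\to\mathcal D$ and $\widetilde\Phi\colon\widetilde{\mathcal C}\to\widetilde{\mathcal D}$ be exact functors of idempotent complete triangulated categories. Let $\pi^*\colon\mathcal C\to\widetilde{\mathcal C}$ and $\rho^*\colon\mathcal D\to\widetilde{\mathcal D}$ be exact functors with right adjoints $\pi_*$ and $\rho_*$. Assume that:
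\begin{enumerate}
\item a natural map $\Phi\to\rho_*\widetilde\Phi\pi^*$ induces, by adjunction, isomorphisms $\rho^*\Phi\cong\widetilde\Phi\pi^*$ and $\Phi\pi_*\cong\rho_*\widetilde\Phi$;
\item $\mathcal C$ and $\mathcal D$ are the thick closures of the images of $\pi_*$ and $\rho_*$.
\end{enumerate}
If $\widetilde\Phi$ is an equivalence, then so is $\Phi$.
\end{lemma}
\begin{proof}
By (1), the map $\Hom(E,\pi_*E')\to\Hom(\Phi E,\Phi\pi_*E')$ is identified with the bijection $\Hom(\pi^*E,E')\to\Hom(\widetilde\Phi\pi^*E,\widetilde\Phi E')$. So $\Phi$ is fully faithful by (2). Its essential image is thick and contains the image of $\rho_*$.
\end{proof}

\begin{lemma}\label{lem:generate}
If $\pi\colon\widetilde U\to U$ is \'etale and surjective, then $\MF^\infty(U,f)$ is the thick closure of the image of $\pi_*$.
\end{lemma}
\begin{proof}
After refining the cover, we may assume that $\pi$ is affine. The sheaf $\mathcal Q:=\pi_*\OO_{\widetilde U}/\OO_U$ is flat, and there is a map $\delta\colon\mathcal Q[-1]\to\OO_U$ with cone $\pi_*\OO_{\widetilde U}$. Since $\OO_U$ has injective dimension $\dim U$, we have $\delta^{\otimes l}=0$ for $l>\dim U$. Thus any $E$ is a summand of the cone of $E\otimes\delta^{\otimes l}$. This cone is an iterated extension of the objects $\pi_*\pi^*(E\otimes\mathcal Q^{\otimes i})[-i]$ for $0\leq i<l$.
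\end{proof}

\section{Nonlinear Kn\"orrer periodicity}\label{sec:knorrer}

\subsection{Main theorem}

\begin{thm}\label{thm:knorrer}
For a non-degenerate correspondence $Z$, the functor
\[
\Phi_Z\colon\MF^\infty_H(U,f)\to\MF^\infty_H(U',f')
\]
is an equivalence. In particular, it restricts to an equivalence $\MF_H(U,f)\simeq\MF_H(U',f')$.
\end{thm}

The idea is that, \'etale locally, the kernel of $\Phi_Z$ is isomorphic to that of a linear Kn\"orrer functor. These local isomorphisms need not be compatible, since the functor is already defined globally.

\subsection{Proof of Theorem~\ref{thm:knorrer}}
There are four steps. In the first three, $H$ is trivial.

\begin{step}\label{step:model}
Let $(N,Q)$ and $(N',Q')$ be non-degenerate quadratic spaces, and let $\Lambda\subset N\oplus N'$ be a Lagrangian for $Q'-Q$. Let $Z$ be any correspondence from $(Y\times N,\phi+Q)$ to $(Y\times N',\phi+Q')$. Suppose that $Z\to N\oplus N'$ is transverse to $\Lambda$, and that the preimage of $\Lambda$ maps isomorphically onto the diagonal of $Y\times Y$. Then $\Phi_Z$ is an equivalence.
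\end{step}
\begin{proof}
Let $K$ be the kernel of $\Phi_Z$, a factorization on $Y\times Y\times(N\oplus N')$. Restrict $K$ to $Y\times Y\times\Lambda$ and push it forward to $Y\times Y$. By the hypothesis and base change, the result is $\OO_{\Delta_Y}$. By Lemma~\ref{lem:linear}, we have
\[
K\cong\OO_{\Delta_Y}\boxtimes\OO_{\Lambda'}
\]
for a Lagrangian $\Lambda'$. Up to shift, we may replace $\Lambda'$ by any other Lagrangian. If $\dim N\leq\dim N'$, write $N'=N\oplus N''$ orthogonally. Take $\Lambda'$ to be the sum of the diagonal of $N$ and a Lagrangian of $N''$. Then $\Phi_Z$ is the first functor of Lemma~\ref{lem:linear} over the base $Y\times N$. If $\dim N>\dim N'$, the analogous choice gives the second functor.
\end{proof}

\begin{step}\label{step:local}
Let $Z$ be non-degenerate, and let $z\in L$ be a closed point. There are \'etale maps $\widetilde U\to U$, $\widetilde Z\to Z$ and $\widetilde U'\to U'$ with the following properties. The image of $\widetilde Z$ contains $z$; the maps $a$ and $b$ lift to a non-degenerate correspondence $\widetilde U\leftarrow\widetilde Z\to\widetilde U'$; and $\Phi_{\widetilde Z}$ is an equivalence.
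\end{step}
\begin{proof}
We use the Morse lemma with parameters, cf.\ \cite[Section~2.3]{J}. It gives an \'etale neighbourhood $U_1$ of $a(z)$ and an \'etale map $U_1\to U_0\times N$ such that $f=f_0+Q$ on $U_1$. Here $(N,Q)$ is non-degenerate, and $f_0$ is a function on a smooth variety $U_0$ whose Hessian vanishes at the marked point. After an \'etale base change on $U_0$ and shrinking $U_1$, the map is an isomorphism over $U_0\times\{0\}$. Choose $U'_1\to U'_0\times N'$ at $b(z)$ in the same way, with $f'=f'_0+Q'$. Put
\[
Z_1:=U_1\times_UZ\times_{U'}U'_1,
\]
and let $z_1\in Z_1$ be the marked point over $z$.

The tangent spaces of $\Crit f$ and $\Crit f'$ at the marked points are those of $U_0$ and $U'_0$. So $T_zL$ is the kernel of $T_zZ\to N\oplus N'$, and it maps isomorphically onto the tangent spaces of $U_0$ and $U_0'$. By the dimension hypothesis, the image of $T_zZ$ in $N\oplus N'$ has half the dimension. It is isotropic for $Q'-Q$, because the Hessian of $f'\circ b-f\circ a$ is zero. Thus the image is a Lagrangian. Choose a complementary Lagrangian $\Lambda$.

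Let $Y$ be a small neighbourhood of $z_1$ in the preimage of $\Lambda$ in $Z_1$. Then $Z_1$ is transverse to $\Lambda$ along $Y$, and $T_{z_1}Y=T_zL$. So $Y$ is smooth, and it is \'etale over both $U_0$ and $U_0'$. Since $Q'-Q$ vanishes on $\Lambda$, the functions $f_0$ and $f'_0$ pull back to the same function $\phi$ on $Y$. Set
\[
\widetilde U:=U_1\times_{U_0}Y,\qquad\widetilde U':=U'_1\times_{U'_0}Y.
\]
The \'etale maps $\widetilde U\to Y\times N$ and $\widetilde U'\to Y\times N'$ are isomorphisms over the critical loci. Both critical loci are identified with $\Crit\phi$.

The preimage of $\Lambda$ in
\[
\widetilde U\times_UZ\times_{U'}\widetilde U'=Z_1\times_{U_0\times U_0'}(Y\times Y)
\]
contains the diagonal copy of $Y$ as an open subset. Remove the rest of this preimage, and call the resulting open subset $\widetilde Z$.

The critical scheme $\widetilde L$ of $\widetilde Z$ is the preimage of $L$. Hence it is \'etale over $\Crit f$, and so also over $\Crit\phi$. The coordinates on $N\oplus N'$ vanish on $\widetilde L$, so $\widetilde L$ is a closed subscheme of the diagonal copy of $Y$. Thus both maps $\widetilde L\to\Crit\phi$ are the same open and closed immersion, whose image contains $z_1$. After removing the complement of this image from $Y$, the correspondence $\widetilde Z$ is non-degenerate. Finally, $\Phi_{\widetilde Z}$ is an equivalence by Step~\ref{step:model} and Lemma~\ref{lem:excision}(b).
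\end{proof}

\begin{step}\label{step:global}
The theorem holds when $H$ is trivial.
\end{step}
\begin{proof}
Take the disjoint union of finitely many diagrams from Step~\ref{step:local} which cover $L$. Add $U\setminus\Crit f$ to $\widetilde U$ and $U'\setminus\Crit f'$ to $\widetilde U'$. By Lemma~\ref{lem:support}, this does not change the categories. We obtain surjective \'etale maps $\pi\colon\widetilde U\to U$ and $\rho\colon\widetilde U'\to U'$, and a non-degenerate correspondence $\widetilde Z$, \'etale over $Z$, such that $\Phi_{\widetilde Z}$ is an equivalence.

The unit of adjunction for $\widetilde Z\to Z$ gives a map $\Phi_Z\to\rho_*\Phi_{\widetilde Z}\pi^*$. By base change, $\rho^*\Phi_Z$ is given by the correspondence $Z\times_{U'}\widetilde U'$. Its critical scheme is
\[
L\times_{U'}\widetilde U'\cong\Crit(f'\circ\rho)\cong\widetilde L.
\]
So the \'etale map $\widetilde Z\to Z\times_{U'}\widetilde U'$ is an isomorphism over the critical scheme. By Lemma~\ref{lem:excision}(a), the induced map $\rho^*\Phi_Z\to\Phi_{\widetilde Z}\pi^*$ is an isomorphism. The same argument for $\widetilde Z\to\widetilde U\times_UZ$ shows that $\Phi_Z\pi_*\to\rho_*\Phi_{\widetilde Z}$ is an isomorphism. Now apply Lemmas~\ref{lem:descent} and~\ref{lem:generate}.
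\end{proof}

\begin{step}
The theorem holds for every $H$.
\end{step}
\begin{proof}
Let $\pi$ and $\rho$ be the projections from $H\times U$ and $H\times U'$, with diagonal actions. Equivariant factorizations on $H\times U$ are ordinary factorizations on $U$. So $\Phi_{H\times Z}$ is an equivalence by Step~\ref{step:global}. Condition (1) of Lemma~\ref{lem:descent} holds by flat base change. Condition (2) holds because $H$ is reductive, so that $E$ is a summand of $\pi_*\pi^*E=E\otimes\C[H]$.
\end{proof}

\subsection{Massive fields}
We use the equivariant version of the notation \eqref{def:parity}. For odd $e$, the action on $\End(F)$ is twisted by a square root of $\chi$.

\begin{cor}\label{cor:massive}
Let $H$ be connected, let $F\neq0$ be a representation of $H$, and let $R$ be a sum of characters. Let $(B,\psi)$ be a model in which $B$ is an open neighbourhood of the origin in $N:=R\otimes\End(F)$. Suppose that $\Crit\psi$ is the reduced origin and $\psi(0)=0$. Suppose also that the quadratic part $Q$ of $\psi$ is the tensor product of a form on $R$ with the trace form. Then, for every model $(U,f)$, there is an equivalence
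\[
\MF_H(U\times B,f+\psi)\simeq\MF_H^{(\dim R)}(U,f),
\]
which is linear over $U$.
\end{cor}
\begin{proof}
The form $Q$ is non-degenerate, and we also write $Q$ for its polarization. By Taylor's formula, $\psi(v)=Q(v,\theta(v)v)$, where $\theta$ is an equivariant map to the self-adjoint endomorphisms of $N$ with $\theta(0)=1$. In our applications $\psi$ is a polynomial, and so is $\theta$; we assume this from now on.

Consider the scheme of pairs $(v,\sigma)$ with $v\in B$, $\sigma$ self-adjoint and $\sigma^2=\theta(v)$. On it we have $\psi(v)=Q(\sigma v)$. The maps to $B$ and $N$ given by $v$ and $\sigma v$ are both \'etale at $(0,1)$. Let $\widetilde B$ be the locus where both are \'etale, with the other points over $v=0$ removed. Then $U\times\widetilde B$ is a non-degenerate correspondence from $(U\times B,f+\psi)$ to $(U\times N,f+Q)$.

The form on $R$ pairs the eigenspaces of $\lambda$ and $\chi\lambda^{-1}$. As $H$ is connected, $\chi$ has at most one square root. So $R=R_0\oplus R_+\oplus R_-$, where $R_+$ and $R_-$ are dual isotropic subrepresentations and their orthogonal complement $R_0$ has dimension at most one. Then $U\times\big((R_0\oplus R_+)\otimes\End(F)\big)$ is a non-degenerate correspondence from $U\times N$ to $U\times(R_0\otimes\End(F))$. Apply Theorem~\ref{thm:knorrer} to both correspondences.
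\end{proof}

\begin{remark}
As noted in the proof, Corollary~\ref{cor:massive} is asserted and used only when $\psi$ is the restriction of a polynomial on $N$.
\end{remark}

\section{Duality for finite dimensional Jacobi algebras}\label{sec:duality}

\subsection{Main theorem}
We start with a small case.

\begin{example}\label{ex:small}
Let $W=x^4/4$, $n_F=1$, $G=0$ and $d=2$. Then $\E(2)=\C^2$ with coordinates $e_1=\Tr X$ and $e_2=\det X$, and
\[
f_\el=\tfrac12(e_2-e_1^2)^2-\tfrac14e_1^4.
\]
This is the magnetic potential for $d'=1$, together with one massive field.
\end{example}

Let $\fm:=(x_1,\ldots,x_m)$, so that $W\in\fm^2$. Let $r_i$ be the cyclic derivative of $W$ with respect to $x_i$, and let $\fj$ be the two-sided ideal generated by the $r_i$. We assume that
\[
A:=\varprojlim_l\C\langle x_1,\ldots,x_m\rangle/(\fj+\fm^l)
\]
has finite dimension $\alpha$. Then $A$ is the quotient of the free algebra by $\fa:=\fj+\fm^l$ for $l\gg0$, and
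\begin{equation}\label{eq:idem}
\fa=\fj+\fa^2.
\end{equation}
Fix a set $\PP$ of words which is closed under subwords and maps to a basis of $A$. For example, take the words which are not leading terms of elements of $\fa$ in the degree-lexicographic order.

Let $H$ be a connected reductive group acting linearly on $F$ and $G$, with characters $\chi_1,\ldots,\chi_m$. For a word $p$, let $\chi_p$ be the product of the characters of its letters. We assume that $\chi_p=\chi$ for all words $p$ occurring in $W$. Then $H$ acts on $\E(d)$, scaling $X_i$ by $\chi_i$.

The socle of $A$ is one dimensional by Lemma~\ref{lem:frob} below. Let $\chi_0$ be its weight for the grading in which $p$ has weight $\chi_p$. We let $H$ act on $\M(d')$ through $F$ and $G$, with the additional scaling of $X_i'$, $c$, $\tc$ and $M_p$ by $\chi_i$, $\chi_0^{-1}$, $\chi$ and $\chi_0\chi_p^{-1}$, respectively.

\begin{thm}\label{thm:duality}
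Let $n:=\alpha n_F$. For $d+d'=n$ with $d,d'\geq0$, there is an equivalence
\[
\MF_H\big(\E^\circ(d),f_\el\big)\simeq\MF_H^{(m\alpha)}\big(\M^\circ(d'),f_\mg\big).
\]
For $d>n$, the left hand side is zero.
\end{thm}

We first show that $A$ is a Frobenius algebra and describe the two critical loci. We then construct a Morse function $\psi$ on a variety $B$, and a non-degenerate correspondence from $\E^\circ(d)$ to $\M^\circ(d')\times B$.

\subsection{The Frobenius property}
The next lemma is known from cluster theory, cf.\ \cite{HK}, and from \cite{DW} for contraction algebras of flops. We include a direct proof.

\begin{lemma}\label{lem:frob}
There is a linear form $\tau\colon A\to\C$ such that the pairing $(u,v)\mapsto\tau(uv)$ is non-degenerate.
\end{lemma}
\begin{proof}
Write $\sum_ix_ir_i=\sum_jr_jx_j=\sum_{i,j}x_iw_{ij}x_j$. Then $r_i=\sum_jw_{ij}x_j=\sum_jx_jw_{ji}$. Left multiplication by these elements gives a complex
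\begin{equation}\label{eq:complex}
A\xrightarrow{(x_j)}A^{m}\xrightarrow{(w_{ij})}A^{m}\xrightarrow{(x_i)}A.
\end{equation}
The kernel of the last map is $\fa/\fm\fa$. By \eqref{eq:idem}, it is generated by the $r_j$ as a right module. So the last two maps begin a free resolution of the right module $\C$. By symmetry, the first two maps are obtained by applying $\Hom_A(-,A)$ to the beginning of a free resolution of the left module $\C$. Hence the cohomology groups of \eqref{eq:complex} have dimensions
\[
e_0:=\dim\Hom_A(\C,A),\quad e_1:=\dim\Ext^1_A(\C,A),\quad0,\quad1.
\]
The Euler characteristic is zero, so $e_0=e_1+1$.

As $A$ is local, its minimal injective resolution begins with
\[
0\to A\to(A^*)^{e_0}\to(A^*)^{e_1}.
\]
The last map is surjective for dimension reasons. Its dual is an injective map $A^{e_1}\to A^{e_0}$, whose entries lie in the radical by minimality. Such a map kills the last non-zero power of the radical in each summand. Therefore $e_1=0$, and $A\cong A^*$ as a left module. Let $\tau$ be the image of $1$.
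\end{proof}

Any linear form which is non-zero on the socle has this property, so we may take $\tau$ to be homogeneous. We set $T:=A\otimes F$, and we let $X_i^0\in\End(T)$ be left multiplication by $x_i$. Define
\[
q_0\colon F\to T,\ v\mapsto1\otimes v,\qquad c_0:=\tau\otimes\mathrm{id}\colon T\to F.
\]
The pairing identifies the left module $T$ with $\Hom_\C(A,F)$. So for any $A$-module $E$, composition with $q_0$ and with $c_0$ gives isomorphisms
\begin{equation}\label{eq:adj}
\Hom_A(T,E)\cong\Hom_\C(F,E),\qquad\Hom_A(E,T)\cong\Hom_\C(E,F).
\end{equation}
These also hold for families of modules over any base scheme.

\subsection{Critical loci}
We write $\fa(X)=0$ for the condition that $u(X)=0$ for all $u\in\fa$. Define closed subschemes
\begin{align*}
C_\el&:=\{\fa(X)=0\}\subset\E(d),\\
C_\mg&:=\Big\{\fa(X')=0,\ \ \tc=0,\ \ \sum_{p\in\PP}M_p\,c\,p(X')=0\Big\}\subset\M(d').
\end{align*}

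\begin{lemma}\label{lem:clopen}
The schemes $C_\el$ and $C_\mg$ are open and closed subschemes of $\Crit f_\el$ and $\Crit f_\mg$, respectively.
\end{lemma}
\begin{proof}
A closed subscheme of a noetherian scheme is open if its ideal is idempotent. The scheme $\Crit f_\el$ is defined by $\fj(X)=0$. By \eqref{eq:idem}, the ideal of $C_\el$ in it is idempotent.

The scheme $\Crit f_\mg$ is defined by
\begin{gather}
c\,p(X')\,\tc=0\quad(p\in\PP),\label{eq:F1}\\
r_i(X')=\sum_{p\in\PP}\ \sum_{p=p'x_ip''}p''(X')\,\tc\,M_p\,c\,p'(X'),\label{eq:F2}\\
\sum_pM_p\,c\,p(X')=0,\qquad\sum_pp(X')\,\tc\,M_p=0.\notag
\end{gather}
On this scheme, let $I$ and $J$ be the ideals generated by the entries of $\tc$ and of $\fa(X')$, respectively. Then $C_\mg$ is defined by $I+J$. By semistability, $I$ is also generated by the entries of $c\,u(X')\,\tc$ for all words $u$.

By \eqref{eq:F2}, the entries of $\fj(X')$ lie in $I$, and those of $c\,\fj(X')\,\tc$ lie in $I^2$. The free algebra is spanned by $\PP$, $\fj$ and $\fa^2$. Using \eqref{eq:F1}, we obtain
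\[
I\subset I^2+J^2I,\qquad J\subset I+J^2.
\]
Hence $I+J$ is idempotent.
\end{proof}

Thus $\E^\circ(d)$ and $\M^\circ(d')$ are $H$-stable open subsets, with critical loci $C_\el$ and $C_\mg$. Let $L$ be the scheme of pairs
\begin{equation}\label{def:L}
\big(V'\subset T,\ \tq\colon T/V'\to G\big),
\end{equation}
where $V'$ is an $A$-submodule of codimension $d$. For $X\in\End(T)^m$, set
\[
\gamma_X:=\big(c_0\,p(X)\big)_{p\in\PP}\colon T\to F^{\PP}.
\]
By Lemma~\ref{lem:frob}, the map $\gamma_{X^0}$ is an isomorphism. We regard $M=(M_p)$ as a map $F^\PP\to G$, and $\tq$ as a map $T\to G$ which vanishes on $V'$.

\begin{lemma}\label{lem:L}
There are isomorphisms $L\to C_\el$ and, for $d+d'=n$, $L\to C_\mg$. The first sends \eqref{def:L} to $T/V'$, with the maps induced by $X^0$, $q_0$ and $\tq$. The second sends it to $V'$, with
\[
X'=X^0|_{V'},\quad c=c_0|_{V'},\quad\tc=0,\quad M=\tq\circ\gamma_{X^0}^{-1}.
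\]
\end{lemma}
\begin{proof}
We construct the inverses on families. For a point of $C_\el$, the map $q$ extends uniquely to an $A$-linear map $T\to V$ by \eqref{eq:adj}. Semistability says that this map is surjective. Let $V'$ be its kernel.

For a point of $C_\mg$, there is a unique $A$-linear map $\iota\colon V'\to T$ with $c_0\iota=c$. Semistability says that $\iota$ is injective on fibres. Since $\gamma_{X^0}\iota=(c\,p(X'))_p$, the last equation of $C_\mg$ says that $\tq:=M\gamma_{X^0}$ vanishes on $\iota(V')$.
\end{proof}

\subsection{The space of middle terms}\label{subsec:B}
Let $\mathcal N(d)$ denote the variety $\E(d)$ for $G=0$. Consider the open subset of $\mathcal N(n)$ on which
\[
T\to V,\qquad p\otimes v\mapsto p(X)q(v)\quad(p\in\PP)
\]
is an isomorphism. It is one of the standard charts of a noncommutative Hilbert scheme \cite{Re}. We use this isomorphism to identify $V$ with $T$ and $q$ with $q_0$. As $\PP$ is closed under subwords, the chart becomes the affine space $X^0+R\otimes\End(F)$, where
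\[
R:=\{\xi\in\End(A)^m\mid\xi_i(p)=0\text{ whenever }x_ip\in\PP\}.
\]
There are $\alpha-1$ pairs $(i,p)$ with $x_ip\in\PP$. Hence
\begin{equation}\label{eq:parity}
\dim R=\alpha(m\alpha-\alpha+1)\equiv m\alpha\pmod2.
\end{equation}
The group $H$ fixes $X^0$ and acts on $R$ by characters.

Let $\psi(X):=\Tr W(X)$, a polynomial on this chart. By Lemmas~\ref{lem:clopen} and~\ref{lem:L} for $d=n$ and $G=0$, the reduced point $X^0$ is open and closed in $\Crit\psi$. Let $B$ be the open subset of the chart where $\gamma_X$ is invertible, with all other critical points removed. It is $H$-stable.

We have $\psi(X^0)=0$, because $W$ is nilpotent in $A$. Each $X_i^0$ acts trivially on the factor $F$ of $T$. So the quadratic part of $\psi$ is the tensor product of a form on $R$ with the trace form. Thus Corollary~\ref{cor:massive} applies to $(B,\psi)$.

\subsection{The correspondence}\label{subsec:Z}
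Let $d+d'=n$. We define $Z$ to be the scheme of tuples
\[
\big(X\in B,\ \ V'\subset T,\ \ \tq\colon T/V'\to G,\ \ \tc\colon G\to V'\big),
\]
where $V'$ has dimension $d'$ and is invariant under all the $X_i$. Passing to the quotient $T/V'$, with the framing induced by $q_0$, defines $a\colon Z\to\E(d)$. We define $b\colon Z\to\M(d')\times B$ by keeping $\tc$ and $X$ and setting
\[
X'=X|_{V'},\qquad c=c_0|_{V'},\qquad M=\tq\circ\gamma_X^{-1}.
\]
This point is semistable because $\gamma_X$ is injective. Both maps are $H$-equivariant.

\begin{lemma}\label{lem:Z}
The scheme $Z$ and the map $a$ are smooth. Moreover,
\[
f_\el\circ a=(f_\mg+\psi)\circ b,\qquad2\dim Z=\dim\E(d)+\dim\M(d')+\dim B.
\]
\end{lemma}
\begin{proof}
Let $\mathfrak p\subset\End(\C^n)$ be the stabilizer of $\C^{d'}$. The scheme of points of $\mathcal N(n)$ with an invariant subspace of dimension $d'$ is the quotient of an open subset of $\mathfrak p^{m}\oplus\Hom(F,\C^n)$ by the free action of the parabolic group. So it is smooth. Its map to $\mathcal N(d)$ is induced by a linear surjection, and hence is smooth. The scheme $Z$ is a vector bundle over an open subset of it, with fibre $\Hom(T/V',G)\oplus\Hom(G,V')$. This proves the first claim.

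The dimensions are
\begin{align*}
\dim Z&=(m-1)(d^2+dd'+d'^2)+(n_F+n_G)n,\\
\dim\E(d)&=(m-1)d^2+(n_F+n_G)d,\\
\dim\M(d')&=(m-1)d'^2+(n_F+n_G)d'+n_Gn,\\
\dim B&=(m-1)n^2+n_Fn.
\end{align*}
The dimension formula follows from $n=d+d'$.

On $Z$ we have $\sum_pM_p\,c\,p(X')=M\gamma_X|_{V'}=\tq|_{V'}=0$. So $(f_\mg+\psi)\circ b$ equals $\Tr W(X)-\Tr W(X|_{V'})$. This is the trace of $W$ on $T/V'$, which is $f_\el\circ a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:duality}}
If $d>n$, then $C_\el$ is empty by Lemma~\ref{lem:L}. The category is zero by Lemma~\ref{lem:support}, since forgetting the action of a reductive group is faithful.

Let $d\leq n$. Replace $Z$ by its open subset over $\E^\circ(d)$ and $\M^\circ(d')\times B$. The critical loci of these two models are $C_\el$ and $C_\mg\times\{X^0\}$. On the critical scheme of $Z$, we therefore have $X=X^0$ and $\tc=0$. These two equations define the scheme $L$ of \eqref{def:L}, and on it $a$ and $b$ are the isomorphisms of Lemma~\ref{lem:L}. So $L$ is the critical scheme of $Z$. Together with Lemma~\ref{lem:Z}, this shows that $Z$ is non-degenerate.

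By Theorem~\ref{thm:knorrer}, Corollary~\ref{cor:massive} and \eqref{eq:parity}, we obtain
\[
\MF_H\big(\E^\circ(d),f_\el\big)\simeq\MF_H\big(\M^\circ(d')\times B,f_\mg+\psi\big)\simeq\MF_H^{(m\alpha)}\big(\M^\circ(d'),f_\mg\big).
\]
This completes the proof. \qed

\subsection{The potentials of types \texorpdfstring{$A$ and $D$}{A and D}}

\begin{cor}\label{cor:AD}
In both cases of Corollary~\ref{cor:intro}, the set $\PP$ is a basis of $A$, and we have $\E^\circ(d)=\E(d)$ and $\M^\circ(d')=\M(d')$. Hence the equivalences stated there hold, also $H$-equivariantly.
\end{cor}
\begin{proof}
In case (a), the Jacobi algebra is $\C[x]/(x^k)$. In case (b), the relations are $yx=-xy$ and $y^2=-(k+1)x^k$. For odd $k$, the element $y$ both commutes and anticommutes with $x^k$. So $x^ky=0$, and then $x^{2k}=0$. These four rewriting rules have no unresolved overlaps. By the diamond lemma, the words $x^i$ for $i<2k$ and $x^iy$ for $i<k$ form a basis. Hence so does $\PP$.

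In both cases $\fj$ is homogeneous of finite codimension, where in (b) we take $\deg x=2$ and $\deg y=k$. Therefore $\fa=\fj$ and $\E^\circ(d)=\E(d)$.

For the magnetic model, we use the following property. Whenever $p=p'x_ip''\in\PP$, at least one of $p'$ and $p''$ has degree less than $\deg r_i$. This is clear in (a). In (b), if $x_i=x$, then $\deg p'<2k=\deg r_i$. If $x_i=y$, then $\deg p''\leq k<k+2=\deg r_i$.

Take a closed point of $\Crit f_\mg$. We show that $c\,u(X')\,\tc=0$ for homogeneous $u$, by induction on $\deg u$. By \eqref{eq:F1}, we may assume that $u=u'r_iu''$. By \eqref{eq:F2}, the matrix $c\,u(X')\,\tc$ is then a sum of products
\[
\big(c\,(u'p'')(X')\,\tc\big)\,M_p\,\big(c\,(p'u'')(X')\,\tc\big).
\]
In each product, one of the two words has smaller degree than $u$. So the sum is zero. By semistability $\tc=0$, and then \eqref{eq:F2} gives $\fj(X')=0$. Thus the point lies in $C_\mg$.
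\end{proof}

\begin{prop}\label{prop:sharp}
If $W$ is quasi-homogeneous with positive weights and $A$ is infinite dimensional, then $\MF(\E(d),f_\el)\neq0$ for all $d\geq0$. This applies to $W=x^{k+1}+xy^2$ with $k\geq2$ even, and to the potential $W=y^3+yx^3$ of type $E_7$ considered in \cite{KL}.
\end{prop}
\begin{proof}
Every subspace of $A$ lying between two consecutive powers of the radical is a left ideal. So $A$ has a nilpotent cyclic module of each dimension $d$. It gives a critical point of $f_\el$ with critical value zero. The Koszul factorization of this point has zero differential at the point, so the skyscraper sheaf is a non-zero object.

For the two examples, it is enough to find a module on which $\fj$ vanishes and $x$ is not nilpotent. Let $X=\operatorname{diag}(1,\zeta)$, and let $Y$ be off-diagonal. In the first case take $\zeta=-1$ and $Y^2=-(k+1)$. In the second, take a primitive cube root of unity $\zeta$ and $Y^2=-1/3$.
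\end{proof}

\section{Mutation at a vertex with a loop}\label{sec:mutation}

\subsection{Main theorem}
Let $m=1$, and let $w$, $S$, $h$, $f_h$ and $g_h$ be as in \eqref{def:fh} and \eqref{def:gh}. Let $H$ be a connected reductive group which acts on $S$, acts linearly on $F$ and $G$, and scales $X$ by a character $\chi_1$. It acts on $\M(d')$ as before, with $\chi_0=\chi_1^{k-1}$. We assume that $w$ and $h$ are semi-invariant of weight $\chi$.

\begin{example}
We continue Example~\ref{ex:small}, now with $n_G=1$. The electric mesons satisfy $\mu_2-e_1\mu_1+e_2\mu_0=0$. Impose this relation with a Lagrange multiplier $\tc$, put $X'=-e_1$, and complete the square in $e_2$. Apart from $h$ and one massive field, the potential becomes
\[
-\tfrac14X'^4+\tc\,(\mu_2+\mu_1X'+\mu_0X'^2)-\tfrac12(\tc\,\mu_0)^2.
\]
This is the residue in \eqref{def:gh}. Its last term does not occur in \eqref{def:fmag}.
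\end{example}

\begin{thm}\label{thm:mutation}
Let $n:=kn_F$. For $d+d'=n$ with $d,d'\geq0$, there is an equivalence
\[
\MF_H\big(S\times\E(d),f_h\big)\simeq\MF_H^{(k)}\big(S\times\M(d'),g_h\big).
\]
It is linear over $S\times\Hom(F,G)^k$, with $\mu_j$ corresponding to $\tq X^jq$.
\end{thm}

We use the same space of short exact sequences as before. The difference is that the middle term now varies along the critical locus.

\subsection{Matrix polynomials}
For a Laurent series $u$ in $t^{-1}$, write $[u]_+$ for its polynomial part. For a square matrix $u=1+O(t^{-1})$, set
\[
\Psi(u):=-\Res\,w'(t)\Tr\log u.
\]
Then $\Psi(u)$ depends only on $\det u$. We have $\Psi(uv)=\Psi(u)+\Psi(v)$ and $\Psi(1-X/t)=\Tr w(X)$.

Let $B$ be the affine space of monic polynomials $P\in\End(F)[t]$ of degree $k$. For $P\in B$, let
\[
T_P:=F[t]/P\cdot F[t],
\]
and identify it with the space of polynomials of degree less than $k$. Let $X_P$ be multiplication by $t$, and let $q_0$ be the inclusion of the constants. This identifies $B$ with the chart of $\mathcal N(n)$ attached to $\PP$. Since $\det(t-X_P)=\det P$, we have
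\[
\psi(P):=\Tr w(X_P)=\Psi(t^{-k}P).
\]
Define $c_0\colon T_P\to F$ by $c_0(v):=\Res P^{-1}v$. For $v$ of degree less than $k$, we have
\begin{equation}\label{eq:c0}
c_0\,(t-X_P)^{-1}v=P(t)^{-1}v(t).
\end{equation}
In particular, $(c_0X_P^i)_{i<k}\colon T_P\to F^k$ is an isomorphism. Every linear map $\tq\colon T_P\to G$ has the form $v\mapsto\Res\mu(t)v(t)$ for a unique $\mu$, namely $\mu_j=\tq X_P^jq_0$.

On $\M(d')$, set $\gamma(t):=c\,(t-X')^{-1}$ and $\nu(t):=\gamma(t)\,\tc$. Consider the model
\[
U':=S\times\M(d')\times B,\qquad\tg:=h(s,\mu)+\psi(P)-\Tr w(X')+\Res\Tr(\mu P\nu).
\]
We will need two of its partial derivatives. Define $\eta(t)=\sum_{j<k}\eta_jt^j$, with $\eta_j\in\Hom(G,F)$ depending on $(s,\mu)$, by $d_\mu h=\sum_j\Tr(\eta_j\,d\mu_j)$. Then
\begin{equation}\label{eq:dmu}
\partial_\mu\tg=0\iff\eta+[P\nu]_+=0.
\end{equation}
The derivative of $\tg$ in the direction $\delta P$ is $\Res\Tr\big(\delta P\,(\nu\mu-w'P^{-1})\big)$. It vanishes for all $\delta P$ if and only if $w'P^{-1}=1+\nu\mu+O(t^{-k-1})$. Multiplying by $P$ on either side, we obtain
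\begin{equation}\label{eq:dP}
\partial_P\tg=0\iff w'=[(1+\nu\mu)P]_+\iff w'=[P(1+\nu\mu)]_+.
\end{equation}
These equivalences hold for points with values in any $\C$-algebra, as do the computations below.

\subsection{The correspondence}
Let $Z$ be the product of $S$ with the scheme of tuples $(P,V',\tq,\tc)$ defined as in Subsection~\ref{subsec:Z}. As in Lemma~\ref{lem:Z}, it is smooth, the map $a\colon Z\to S\times\E(d)$ is smooth, and
\[
2\dim Z=\dim(S\times\E(d))+\dim U'.
\]
We now define $b\colon Z\to U'$ by keeping $s$, $\tc$ and $P$ and setting
\[
X'=X_P|_{V'},\qquad c=c_0|_{V'},\qquad\mu_j=\tq X_P^jq_0.
\]

\begin{lemma}\label{lem:closed}
The map $b$ is an isomorphism onto the closed subscheme of $U'$ defined by
\begin{equation}\label{eq:Z}
\Res P\gamma=0,\qquad\Res\mu P\gamma=0.
\end{equation}
We have $f_h\circ a=\tg\circ b$. Along $Z$, the tangent bundle of $U'$ is spanned by that of $Z$ and by the directions of $P$ and $\mu$.
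\end{lemma}
\begin{proof}
By \eqref{eq:c0}, on $Z$ the series $P\gamma$ is a polynomial, and it gives the inclusion $V'\to T_P$. So \eqref{eq:Z} holds on $Z$.

Conversely, the first equation implies that $\Res t^jP\gamma=(\Res P\gamma)X'^j=0$ for all $j\geq0$. So $P\gamma$ is a polynomial of degree less than $k$, and it defines a map $\iota\colon V'\to T_P$. Since $tP\gamma-P\gamma X'=Pc$, we have $X_P\iota=\iota X'$. Also $c_0\iota=c$, so $\iota$ is injective on fibres by semistability. The second equation says that the map $T_P\to G$ given by $\mu$ vanishes on $\iota(V')$. This gives the inverse of $b$.

On $Z$ the last term of $\tg$ vanishes, so $f_h\circ a=\tg\circ b$ by additivity of the trace.

At a point of $Z$, the map $(cX'^i)_{i<k}$ is injective. Hence the derivative of the first equation in the directions of $P$, which is $\delta P\mapsto\sum_i\delta P_i\,cX'^i$, is onto $\Hom(V',F)$. The first equation does not involve $\mu$. The derivative of the second in the directions of $\mu$ is the restriction $\Hom(T_P,G)\to\Hom(V',G)$, which is also onto. This proves the last claim.
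\end{proof}

\begin{prop}\label{prop:nondeg}
The correspondence $Z$ from $(S\times\E(d),f_h)$ to $(U',\tg)$ is non-degenerate.
\end{prop}

Let $L$ be its critical scheme. We treat the two projections separately.

\setcounter{step}{0}
\begin{step}
The map $L\to\Crit\tg$ is an isomorphism.
\end{step}
\begin{proof}
We show that \eqref{eq:Z} holds on $\Crit\tg$. The second equation is $\partial_{\tc}\,\tg=0$. The equation $\partial_{X'}\tg=0$ reads
\[
w'(X')=\Res\,(t-X')^{-1}\tc\,\mu P\gamma.
\]
Multiplying by $c$ on the left gives $\Res w'\gamma=\Res\nu\mu P\gamma$. By \eqref{eq:dP}, we have $w'=P+\nu\mu P+O(t^{-1})$. Since $\gamma=O(t^{-1})$, it follows that $\Res P\gamma=0$.

Thus $\Crit\tg\subset Z$. On this subscheme $d(f_h\circ a)=0$. As $a$ is smooth, it maps into $\Crit f_h$. Hence $L=\Crit\tg$.
\end{proof}

\begin{step}
The map $L\to\Crit f_h$ is an isomorphism.
\end{step}
\begin{proof}
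On $a^{-1}(\Crit f_h)$, the form $d\tg$ vanishes on the tangent bundle of $Z$. By Lemma~\ref{lem:closed}, the scheme $L$ is therefore cut out in $a^{-1}(\Crit f_h)$ by $\partial_\mu\tg=\partial_P\tg=0$. On $Z$ we have $P\nu=\iota\tc$. So by \eqref{eq:dmu} and \eqref{eq:dP}, these equations are equivalent to
\begin{equation}\label{eq:lift}
\iota\tc=-\eta,\qquad P=w'+[\eta\mu]_+.
\end{equation}
The right hand sides depend only on the image in $S\times\E(d)$. The subspace $V'$ is the kernel of $T_P\to V$. So a point of $\Crit f_h$ has at most one lift to $L$.

To construct a lift, consider the surjection of $\C[t]$-modules
\[
\pi\colon F[t]\to V,\qquad v\mapsto\Res\,(t-X)^{-1}q\,v(t).
\]
The equations $\partial_{\tq}f_h=0$ and $\partial_Xf_h=0$ read
\[
\Res\,(t-X)^{-1}q\,\eta=0,\qquad w'(X)+\Res\,(t-X)^{-1}q\,\eta\,\tq\,(t-X)^{-1}=0.
\]
The first says that $\pi\circ\eta=0$. Multiply the second by $q$ on the right, and use $\tq(t-X)^{-1}q=\mu+O(t^{-k-1})$. We obtain $\pi\circ P=0$ for the monic polynomial $P:=w'+[\eta\mu]_+$. Hence $\pi$ factors through $T_P$. Let $V'\subset T_P$ be its kernel. Then $-\eta$ maps $G$ into $V'$, and we obtain a point of $Z$ satisfying \eqref{eq:lift}.
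\end{proof}

\subsection{Proof of Theorem~\ref{thm:mutation}}
By Proposition~\ref{prop:nondeg} and Theorem~\ref{thm:knorrer}, the electric category is equivalent to $\MF_H(U',\tg)$. It remains to eliminate $P$.

Set $\overline P:=[P(1+\nu\mu)]_+$. Since $\nu\mu=O(t^{-2})$, the substitution $P\mapsto\overline P$ is triangular. So it is an equivariant automorphism of $U'$ over $S\times\M(d')$. We have
\[
t^{-k}P\,(1+\nu\mu)=t^{-k}\overline P\,\big(1+t^{-k-1}\Res(P\nu\mu)+O(t^{-k-2})\big).
\]
Apply $\Psi$ to both sides. Since $w'$ is monic of degree $k$, we obtain
\[
\psi(P)+\Psi(1+\nu\mu)=\psi(\overline P)-\Res\Tr(\mu P\nu).
\]
On the other hand,
\[
\det(1+\nu\mu)\,\det\Big(1-\frac{X'}{t}\Big)=\det\Big(1-\frac{X'-\tc\,\mu\,c}{t}\Big).
\]
Combining the last two identities gives
\[
\tg=g_h+\psi(\overline P)-\kappa.
\]

By \eqref{eq:dP} with $\nu=0$, the critical locus of the polynomial $\psi$ is the reduced point $P=w'$. The critical value is $\kappa$. The quadratic part is $\frac12\Res\Tr(\delta P^2)/w'$, a form on $R\otimes\End(F)$, where $R$ is the space of polynomials of degree less than $k$. Now apply Corollary~\ref{cor:massive} to $\psi-\kappa$. All the correspondences used are defined over $S\times\Hom(F,G)^k$, so the equivalence is linear over this base. \qed

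\subsection{Quivers with potential}\label{subsec:quiver}
Let $Q$ be a quiver with a vertex $0$ carrying exactly one loop $x$. Consider a potential
\[
\frac{x^{k+1}}{k+1}+W_1,
\]
where each cycle of $W_1$ meets another vertex and does not contain $x^k$. Fix vector spaces $V_i$ for $i\neq0$, and set
\[
F:=\bigoplus_{e\colon i\to0}V_i,\qquad G:=\bigoplus_{e'\colon0\to j}V_j,\qquad H:=\prod_{i\neq0}GL(V_i),
\]
where the sums exclude the loop. We assume that $F\neq0$. Let $S$ be the space of representations of the arrows which do not meet $0$. The trace of the potential then has the form \eqref{def:fh}. The stack $(S\times\E(d))/H$ parametrizes the representations of $Q$ with no non-zero quotient supported at $0$.

Let $Q'$ be obtained from $Q$ by reversing the arrows at $0$ and adding an arrow $[e'x^le]$ for each $e$, $e'$ and $0\leq l<k$. The stack $(S\times\M(d'))/H$ parametrizes the representations of $Q'$ with no non-zero subrepresentation supported at $0$. Here $\kappa=0$, and expanding the logarithm in \eqref{def:gh} shows that $g_h$ is the trace of a potential on $Q'$.

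By Theorem~\ref{thm:mutation}, the categories of matrix factorizations on these two stacks are equivalent, after adding the massive field $\Xi$ when $k$ is odd. For $k=1$ the loop is itself massive, and the rest of the potential on $Q'$ is the premutation of Derksen--Weyman--Zelevinsky \cite{DWZ}.

\begin{thebibliography}{99}

\bibitem{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. IH\'ES \textbf{120} (2014), 1--111.

\bibitem{BPZ} F.~Benini, D.~S.~Park and P.~Zhao, \emph{Cluster algebras from dualities of 2d $\mathcal N=(2,2)$ quiver gauge theories}, Comm. Math. Phys. \textbf{340} (2015), 47--104.

\bibitem{BD} D.~Berenstein and M.~R.~Douglas, \emph{Seiberg duality for quiver gauge theories}, arXiv:hep-th/0207027.

\bibitem{BBDJS} C.~Brav, V.~Bussi, D.~Dupont, D.~Joyce and B.~Szendr\H{o}i, \emph{Symmetries and stabilization for sheaves of vanishing cycles}, J. Singul. \textbf{11} (2015), 85--151.

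\bibitem{Br} J.~H.~Brodie, \emph{Duality in supersymmetric $SU(N_c)$ gauge theory with two adjoint chiral superfields}, Nuclear Phys. B \textbf{478} (1996), 123--140.

\bibitem{CKP} K.~Cho, H.~Kim and J.~Park, \emph{2D Seiberg-like dualities with an adjoint matter}, arXiv:1702.00235.

\bibitem{CO} D.~Choa and J.~Oh, \emph{Lagrangian classes in K-theory}, arXiv:2603.20660.

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. \textbf{14} (2008), 59--119.

\bibitem{DW} W.~Donovan and M.~Wemyss, \emph{Noncommutative deformations and flops}, Duke Math. J. \textbf{165} (2016), 1397--1474.

\bibitem{EP} A.~I.~Efimov and L.~Positselski, \emph{Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory \textbf{9} (2015), 1159--1292.

\bibitem{GL} J.~Gomis and B.~Le~Floch, \emph{M2-brane surface operators and gauge theory dualities in Toda}, arXiv:1407.1852.

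\bibitem{HHR} B.~Hennion, J.~Holstein and M.~Robalo, \emph{Gluing invariants of Donaldson--Thomas type, Part II: Matrix factorizations}, arXiv:2503.15198.

\bibitem{Hi} Y.~Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau--Ginzburg models}, Compos. Math. \textbf{153} (2017), 973--1007.

\bibitem{Ho} K.~Hori, \emph{Duality in two-dimensional $(2,2)$ supersymmetric non-abelian gauge theories}, arXiv:1104.2853.

\bibitem{HT} K.~Hori and D.~Tong, \emph{Aspects of non-abelian gauge dynamics in two-dimensional $\mathcal N=(2,2)$ theories}, J. High Energy Phys. (2007), no.~5, 079.

\bibitem{HK} Z.~Hua and B.~Keller, \emph{Cluster categories and rational curves}, arXiv:1810.00749.

\bibitem{HKP} C.~Hwang, H.~Kim and J.~Park, \emph{On 3d Seiberg-like dualities with two adjoints}, arXiv:1807.06198.

\bibitem{I} M.~U.~Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013), 2787--2808.

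\bibitem{J} D.~Joyce, \emph{A classical model for derived critical loci}, J. Differential Geom. \textbf{101} (2015), 289--367.

\bibitem{JS} D.~Joyce and P.~Safronov, \emph{A Lagrangian neighbourhood theorem for shifted symplectic derived schemes}, Ann. Fac. Sci. Toulouse Math. \textbf{28} (2019), 831--908.

\bibitem{Kn} H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987), 153--164.

\bibitem{KL} D.~Kutasov and J.~Lin, \emph{Exceptional $N=1$ duality}, arXiv:1401.4168.

\bibitem{KS} D.~Kutasov and A.~Schwimmer, \emph{On duality in supersymmetric Yang--Mills theory}, Phys. Lett. B \textbf{354} (1995), 315--321.

\bibitem{Ma} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016), 403--541.

\bibitem{N} A.~Negu\c{t}, \emph{Reflection functors for non-simply-laced quiver varieties}, arXiv:2610.30065.

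\bibitem{P} T.~P\u{a}durariu, \emph{Categorical and K-theoretic Hall algebras for quivers with potential}, J. Inst. Math. Jussieu \textbf{22} (2023).

\bibitem{PT} T.~P\u{a}durariu and Y.~Toda, \emph{Categorical and K-theoretic Donaldson--Thomas theory of $\C^3$ (part I)}, Duke Math. J. \textbf{173} (2024).

\bibitem{Re} M.~Reineke, \emph{Cohomology of noncommutative Hilbert schemes}, Algebr. Represent. Theory \textbf{8} (2005), 541--561.

\bibitem{RS} J.~V.~Rennemo and E.~Segal, \emph{Hori-mological projective duality}, Duke Math. J. \textbf{168} (2019), 2127--2205.

\end{thebibliography}

\end{document}
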